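\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\newcommand{\qed}{\hfill $\square$\medskip}
\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\L{\mathcal{L}}
\def\SS{\mathcal{S}}
\def\DD{\mathcal{D}}
\def\W{\mathcal{W}}
\def\H{\mathcal{H}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\be{{\bf e}}
\def\bn{{\bf n}}
\def\re{\mathrm{e}}
\def\I{{\bf I}}
\def\M{{\bf M}}
\numberwithin{equation}{section}

\title{A short proof of Spitzer's exponent for non-homogeneous
random walks with asymptotically zero drifts}
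\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_\alpha$ be the time at which a non-homogeneous random walk on $\Z^2$
with bounded jumps leaves a wedge of half-angle $\alpha \leq \pi$. MacPhee,
Menshikov and Wade proved that if the mean drift at $\bx$ is $o(\|\bx\|^{-1})$
and the covariance is asymptotically isotropic, then the critical exponent for
the moments of $\tau_\alpha$ is $\pi/(4\alpha)$, as it is for Brownian motion.
We give a short, self-contained proof under the same hypotheses. Both halves of
the theorem come from one Taylor expansion of the function
$r^w(\cos w\varphi - \frac12 \cos w\alpha)$, and no estimate near the boundary of
the wedge is needed for this function. The same two lemmas that turn this
expansion into tail bounds also handle drifts of order $\|\bx\|^{-1}$. There they
recover the other results of those authors, one of which needs a small
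correction, and answer two of their questions: some positive moment is finite
for every $\alpha \leq \pi$, and any prescribed positive moment can be infinite.
\end{abstract}

\section{Introduction}
\label{intro}

A planar random walk is \emph{non-homogeneous} if the law of its next jump
depends on its present position. Such a walk is not a sum of independent
vectors, and its behaviour is usually studied by finding functions that turn it
into a sub- or supermartingale. The length of the resulting argument depends
heavily on the choice of function. This paper is about that choice in the problem
of the exit time $\tau_\alpha$ from a wedge of half-angle $\alpha$.

We first describe the results informally. For Brownian motion, Spitzer
\cite{spitzer} showed that $\Exp[\tau_\alpha^s]$ is finite exactly when
$s < \pi/(4\alpha)$. MacPhee, Menshikov and Wade \cite{mmw2} considered walks
whose mean drift $\mu(\bx)$ vanishes at infinity. They distinguished the
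\emph{subcritical} regime, $\|\mu(\bx)\| = o(\|\bx\|^{-1})$, from the
\emph{critical} regime, where the drift is of order $\|\bx\|^{-1}$. Their sharpest
result says that Spitzer's exponent persists throughout the subcritical regime,
provided that the covariance of the jumps tends to a multiple of the identity. No
rate of convergence is assumed. Our main purpose is to prove this theorem more
simply. In the critical regime $\tau_\alpha$ is still a.s.\ finite \cite{mmw1},
and its tail is polynomial for $\alpha<\pi/2$ \cite{mmw2}. We obtain these facts
by the same method, for all $\alpha \leq \pi$.

Here is some of the surrounding literature. Burkholder \cite{burkh} related the
moments of Brownian exit times to harmonic functions, and McConnell \cite{mcc}
obtained the critical exponent in cones for centred homogeneous walks.
Varopoulos \cite{var1} proved tail estimates for zero-drift walks, including some
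non-homogeneous ones. Exact tail asymptotics are due to Denisov and Wachtel
\cite{dw1,dw2} for homogeneous walks, and to Denisov and Zhang \cite{dz} for Markov
chains with zero drift and identity covariance. These finer results do not cover
the hypotheses of \cite{mmw2}. Lyapunov function methods for passage times go back
to Lamperti \cite{lamp2} and were developed in \cite{aim}; see the book
\cite{mpw}, and \cite{mmijw,dcmw} for later applications to reflected walks.

We now compare the techniques. The proof in \cite{mmw2} uses powers $f_w^\gamma$
of the harmonic function $f_w = r^w \cos w\varphi$. The expansion of $f_w^\gamma$
degenerates where $f_w$ vanishes. For the non-existence of moments this leads to a
separate analysis of a boundary layer, and to a survival estimate for starting
points at every distance from the boundary, proved with a second family of
Lyapunov functions \cite[\S\S 5.4--5.5]{mmw2}. The existence of moments uses a
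theorem from \cite{aim} and a decomposition into excursions.

We add a multiple of $r^w$ to $f_w$ instead of taking a power. The function
\begin{equation}
\label{main}
 u = r^w \left( \cos w\varphi - \tfrac12 \cos w\alpha \right)
\end{equation}
is smooth across the boundary of the wedge, and its Laplacian is a constant times
$r^{w-2}$, so it dominates the error terms at all angles. For $w<\pi/(2\alpha)$ it
is strictly superharmonic and positive on the closed wedge, which gives the upper
tail bound. For $w$ a little above $\pi/(2\alpha)$ it is strictly subharmonic and
\emph{negative} on the boundary. Cutting it off from below then gives a
submartingale that vanishes near the boundary, and H\"older's inequality gives the
lower tail bound.

Several ingredients are borrowed, although we prove everything that we use. The
functions $f_w$, and the freedom to vary $w$, come from \cite{burkh,mmw2}.
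Correcting a harmonic function so as to absorb Taylor errors is an idea found in
\cite{var1,dw2,dz}; in the last two the correction is a Green potential. Lemma
\ref{upper} is a variant of \cite[Theorem 1]{aim}, and its use of a chain of powers
of one function follows Jarner and Roberts \cite{jr}. Playing a submartingale
against a bound on growth, as in Lemma \ref{lower}, is the principle behind the
non-existence criteria of \cite{lamp2,aim,mp}. Lemma \ref{access}(ii) corresponds
to \cite[Lemma 4.9]{mmw2}. Truncated subsolutions, and the exponentials and high
powers in Section \ref{crit}, are standard barrier devices for elliptic equations
\cite{gt}.

\section{Results and discussion}
\label{model}

We keep the setting of \cite{mmw2}, and cite its results by their numbers in the
arXiv version. Let $\be_1,\be_2$ be the standard basis of $\R^2$, and write
$\bx=(x_1,x_2)$ in polar coordinates as $r = \|\bx\|$, $\varphi \in (-\pi,\pi]$.
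Let $(\xi_t)_{t \in \Z^+}$ be a time-homogeneous Markov chain on an unbounded set
$\SS \subseteq \Z^2$, with law $\Pr_\bx$ when started from $\bx$, and put
$\theta := \xi_1-\xi_0$. The two standing assumptions are weak isotropy and
bounded jumps.
\begin{itemize}
\item[(A1)] For some $\kappa>0$ and $k,n_0 \in \N$, we have
$\Pr_\bx[\xi_{n_0} = \bx+\by] \geq \kappa$ whenever $\bx \in \SS$ and
$\by \in \{\pm k\be_1, \pm k\be_2\}$.
\item[(A2)] For some $b<\infty$, we have $\Pr_\bx[\|\theta\| \leq b]=1$ for every
$\bx \in \SS$.
\end{itemize}
Viewing $\theta$ as a row vector, set
$\mu(\bx) = (\mu_1(\bx),\mu_2(\bx)) := \Exp_\bx[\theta]$ and
$\M(\bx) := \Exp_\bx[\theta^\top\theta]$.

For $\alpha \in (0,\pi)$ let $\W(\alpha) := \{ r>0,\ |\varphi|<\alpha \}$. Let
$\W(\pi)$ be the complement of the thickened half-line
$\H_b := \{x_1 \leq 0,\ |x_2| \leq b\}$. Define
\[ \tau = \tau_\alpha := \min\{t \in \Z^+ : \xi_t \notin \W(\alpha)\},
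\qquad \DD := \SS \cap \W(\alpha). \]
The main theorem is the following. Parts (i) and (ii) are
\cite[Theorem 2.4]{mmw2}; our proof also gives the tail estimate
(\ref{logtail}).

\begin{theorem}
\label{thmsub}
Assume (A1) and (A2), and let $\alpha \in (0,\pi]$. Suppose that for some
$\sigma^2 \in (0,\infty)$, as $\|\bx\| \to \infty$,
\begin{equation}
\label{sub}
\|\mu(\bx)\| = o(\|\bx\|^{-1}) \quad\text{and}\quad \M(\bx) \to \sigma^2 \I .
\end{equation}
Then there is $A<\infty$ for which the following hold.
\begin{itemize}
\item[(i)] $\Exp_\bx[\tau^s]<\infty$ for $0 \leq s<\pi/(4\alpha)$ and all
$\bx \in \DD$.
\item[(ii)] $\Exp_\bx[\tau^s]=\infty$ for $s>\pi/(4\alpha)$ and all
$\bx \in \DD$ with $\|\bx\| \geq A$.
\end{itemize}
Moreover, for $\bx \in \DD$ with $\|\bx\| \geq A$,
\begin{equation}
\label{logtail}
\lim_{t\to\infty} \frac{\log \Pr_\bx[\tau>t]}{\log t} = -\frac{\pi}{4\alpha}.
\end{equation}
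\end{theorem}

The remaining two results are by-products, and concern larger drifts. Neither
assumes anything about $\M$.

\begin{theorem}
\label{thmcrit}
Assume (A1) and (A2), let $\alpha \in (0,\pi]$, and suppose that
\begin{equation}
\label{drift}
\|\mu(\bx)\| = O(\|\bx\|^{-1}) \quad \text{as } \|\bx\| \to \infty .
\end{equation}
Then there are $0<s_1 \leq s_2<\infty$ and $A<\infty$ such that:
\begin{itemize}
\item[(i)] $\Exp_\bx[\tau^s]<\infty$ for $0 \leq s<s_1$ and all $\bx \in \DD$, and
in particular $\tau<\infty$ a.s.;
\item[(ii)] $\Exp_\bx[\tau^s]=\infty$ for $s>s_2$ and all $\bx \in \DD$ with
$\|\bx\| \geq A$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thmheavy}
Assume (A1) and (A2), and let $\alpha \in (0,\pi/2)$ and $s>0$. There is
$c_0 = c_0(\alpha,s,b) \in (0,\infty)$ such that, if
\begin{equation}
\label{push}
\liminf_{\|\bx\|\to\infty} \|\bx\| \mu_1(\bx) > c_0
\quad\text{and}\quad \lim_{\|\bx\|\to\infty} \|\bx\| \mu_2(\bx) = 0,
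\end{equation}
then $\Exp_\bx[\tau^s]=\infty$ for all $\bx \in \DD$ with $\|\bx\|$ large enough.
\end{theorem}

\rems
(a) Theorem \ref{thmcrit} contains \cite[Theorem 2.1]{mmw2}. Its case
$\alpha \geq \pi/2$ was left open in \cite{mmw2}. Theorem \ref{thmheavy} is
\cite[Theorem 2.3]{mmw2} when $s>1/2$, and the case $s<1/2$ answers a question
raised there; the walk in remark (b) shows that (\ref{drift}) and (\ref{push}) can
hold together.

\noindent
(b) By Theorem \ref{thmcrit}, each $\bx \in \DD$ with $\|\bx\| \geq A$ has a
critical exponent $s_0(\bx) \in [s_1,s_2]$. This is what the proof of
\cite[Theorem 2.2]{mmw2} establishes for $\alpha<\pi/2$. The statement there has a
single $s_0$ for all starting points. That form follows from (\ref{compare}) below
if the walk killed at time $\tau$ is irreducible, but (A1) alone does not imply
it. Indeed, on $\Z^2$ give each of the jumps $\pm 2\be_1, \pm 2\be_2$ probability
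$1/4$, except that when $x_1$ is odd the jumps $\pm 2\be_1$ have probabilities
$\frac14 \pm \min\{\frac18, a/\|\bx\|\}$. Then (A1), (A2) and (\ref{drift}) hold,
and the parity of $x_1$ is conserved. Let $\alpha<\pi/2$ and let $\|\bx\|$ be
large. For even $x_1$, Theorem \ref{thmsub} gives $s_0(\bx)=\pi/(4\alpha)>1/2$. For
odd $x_1$ and large $a$, Theorem \ref{thmheavy} gives $s_0(\bx) \leq 1/2$.

\medskip

Section \ref{prelim} contains three lemmas, and Section \ref{subcrit} deduces
Theorem \ref{thmsub} from them. Section \ref{crit}, which is not needed for the
main theorem, proves Theorems \ref{thmcrit} and \ref{thmheavy}.

\section{Preliminaries}
\label{prelim}

From now on (A1) and (A2) are in force and $\alpha \in (0,\pi]$ is fixed. The
letters $c,C$ denote positive finite constants that may change from line to line,
and $f \asymp g$ means $cg \leq f \leq Cg$. We write $B_R(\bx)$ for the closed disc
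of radius $R$ about $\bx$. Note that $r \geq 1$ on $\DD$.

\subsection{Accessibility}

Call $\by$ \emph{accessible} from $\bx$ if $\Pr_\bx[\xi_n=\by,\ \tau>n]>0$ for some
$n \geq 0$. In that case the Markov property gives $c=c(\bx,\by)>0$ with
\begin{equation}
\label{compare}
\Pr_\bx[\tau>t] \geq c\, \Pr_\by[\tau>t] \quad \text{for all } t \geq 0.
\end{equation}
The inward unit normals to the two sides of the wedge are
$\bn_\pm := (\sin\alpha, \mp\cos\alpha)$. The hypotheses of each of our theorems
imply that
\begin{equation}
\label{normal}
\liminf_{\|\bx\|\to\infty} \mu(\bx)\cdot\bn_\pm \geq 0 .
\end{equation}

\begin{lemma}
\label{access}
\begin{itemize}
\item[(i)] For finite $K \subseteq \DD$, the expected number of visits to $K$
before time $\tau$ is bounded uniformly in the starting point.
\item[(ii)] If (\ref{normal}) holds, there is $A<\infty$ such that for every
$\bx \in \DD$ with $\|\bx\| \geq A$ one can find $\by$ for which all the points
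$\by+jk\be_1$, $j \in \Z^+$, are accessible from $\bx$.
\end{itemize}
\end{lemma}

\proof
By a \emph{move} we mean one of the four $n_0$-step displacements in (A1).

(i) The walk can leave the wedge from any state. If $\alpha<\pi$, repeat the move
$-k\be_1$. If $\alpha=\pi$, do so until $x_1 \leq -bn_0$, and then make vertical
moves across the horizontal axis; by (A2) the walk must land in $\H_b$. So there is
$n$ with $\Pr_\by[\tau \leq n] \geq 1/n$ for all $\by \in K$. By the Markov property
the expected number of visits is at most $n^2$.

(ii) Call $\by$ \emph{deep} if $B_{bn_0}(\by) \subseteq \W(\alpha)$. If
$\by \in \DD$ is deep, then $\by+k\be_1$ is accessible from $\by$. It is also deep,
because $\W(\alpha)+k\be_1 \subseteq \W(\alpha)$. So it is enough to reach a deep
point from $\bx$.

Let $\bn \in \{\bn_+,\bn_-\}$. There are finitely many possible jumps, so there is
$\delta>0$ such that every jump has $\bn\cdot\theta=0$ or
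$|\bn\cdot\theta| \geq \delta$. Start the walk at any $\by \in \SS$, and let $T$ be
the first time that $\bn\cdot\xi_t$ changes, or $n_0$ if that is smaller. Put
$X := \bn\cdot(\xi_T-\by)$. By (A1), $\Pr_\by[|X| \geq \delta] \geq \kappa$. By
(\ref{normal}) and (A2),
\[ \Exp_\by[X] = \Exp_\by \sum_{t<T} \bn\cdot\mu(\xi_t) > -\kappa\delta \]
once $\|\by\|$ is large. Hence $\Pr_\by[X \geq \delta]>0$: the walk can gain
$\delta$ in the direction $\bn$ within $n_0$ steps without ever losing ground.

Fix an integer $J>bn_0/\delta$. If $\bx \in \DD$ is not deep and $\|\bx\|$ is large,
then $\bx$ is close to one side of the wedge. For the corresponding $\bn$, the
half-disc $\{\bz \in B_{(J+1)bn_0}(\bx) : \bn\cdot\bz \geq \bn\cdot\bx\}$ lies in
$\W(\alpha)$. Making $J$ successive gains keeps the walk in this half-disc and
brings it to a deep point.
\qed

\subsection{Lyapunov functions}

Fix $m \in \N$ and put $\theta^* := \xi_m-\xi_0$. For the main theorem $m=1$ and
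$\theta^*=\theta$. All our Lyapunov functions have the form
\begin{equation}
\label{form}
u(\bx) = r^w h(\varphi), \qquad w>0, \quad h \in C^\infty(\R).
\end{equation}
For $\bx \in \DD$ with $r$ large, write $\L u(\bx) := \Exp_\bx[u(\xi_m)]-u(\bx)$.
Here $\varphi$ is continued smoothly from $\bx$ over $B_{mb}(\bx)$. This convention
matters only if $\alpha=\pi$ and $m>1$, and even then it does not change
$u(\xi_m)$ on $\{\tau>m\}$, since the walk cannot jump over $\H_b$.

Derivatives of $u$ of order $j$ are $O(r^{w-j})$. By (A2) and Taylor's theorem,
uniformly over $\bx \in \DD$ as $r\to\infty$,
\begin{equation}
\label{taylor}
\L u(\bx) = \Exp_\bx[\theta^*]\cdot\nabla u(\bx)
+ \frac12 \sum_{i,j} \Exp_\bx[\theta^*_i\theta^*_j]\, D_iD_j u(\bx) + O(r^{w-3}).
\end{equation}

\subsection{Semimartingale criteria}

For $f:\DD\to\R$ let $Qf(\bx) := \Exp_\bx[f(\xi_m);\ \tau>m]$. The kernel $Q$ is
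substochastic, and $Q^t1(\bx) = \Pr_\bx[\tau>mt]$.

\begin{lemma}
\label{upper}
Let $u$ be as in (\ref{form}), with $h>0$ on $[-\alpha,\alpha]$. Suppose that
$\L u \leq -cr^{w-2}$ at all points of $\DD$ with $r$ large. Then
\[ \Pr_\bx[\tau>t] \leq C\|\bx\|^w t^{-w/2} \qquad (\bx \in \DD,\ t \geq 1). \]
\end{lemma}

\proof
For $\bx \in \DD$ with $r$ large, $u$ is positive on $B_{mb}(\bx)$. Hence
$Qu \leq u-cr^{w-2}$ outside a finite set $K \subseteq \DD$. The function
$G := \sum_{j \geq 0} Q^j\1_K$ is bounded, by Lemma \ref{access}(i), and
$QG = G-\1_K$. So for a large constant $a$, the function $U := u+aG$ satisfies
\[ U \asymp r^w \quad\text{and}\quad QU \leq U-cr^{w-2}
\quad\text{on all of } \DD. \]
Put $V_p := U^{p/w} \asymp r^p$ for $0 \leq p \leq w$. Then $QV_0 \leq V_0$, and for
$p>0$ Jensen's inequality and concavity give
\begin{equation}
\label{powers}
QV_p \leq (QU)^{p/w} \leq V_p - \frac{p}{w}\,U^{(p/w)-1}(U-QU)
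\leq V_p - c_p r^{p-2}
\end{equation}
with $c_p>0$.

Choose $N \in \N$ with $\delta := w/N \leq 2$. Let
$p \in \{\delta,2\delta,\ldots,w\}$ and $t \in \N$. From
$(t/r^2)^{\delta/2} \leq 1+t/r^2$ and (\ref{powers}) we get
\[ t^{\delta/2} V_{p-\delta} \leq C(r^p+tr^{p-2})
\leq C\big( V_p + t(V_p-QV_p) \big). \]
Apply $t^{-1}\sum_{j=0}^{t-1}Q^j$ to both sides. The sequences $Q^jV_{p-\delta}$ and
$Q^jV_p$ are non-increasing in $j$, and the last term telescopes. Thus
\[ Q^tV_{p-\delta} \leq Ct^{-\delta/2}V_p . \]
Using this for $p=\delta,2\delta,\ldots,w$ in turn gives
$Q^{Nt}1 \leq Ct^{-w/2}U$. The lemma follows, since $\Pr_\bx[\tau>t]$ is monotone
in $t$.
\qed

\begin{lemma}
\label{lower}
Let $u$ be as in (\ref{form}), with $h(0)>0>h(\pm\alpha)$. Suppose that
$\L u \geq 0$ at all points of $\DD$ with $u>0$ and $r$ large. Assume
(\ref{normal}), and let $\bx \in \DD$ with $\|\bx\| \geq A$, where $A$ is from
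Lemma \ref{access}.
\begin{itemize}
\item[(i)] There is $c=c(\bx)>0$ with $\Pr_\bx[\tau>t] \geq ct^{-w}$ for all
$t \in \N$.
\item[(ii)] If (\ref{drift}) holds, then
$\liminf_{t\to\infty} \log\Pr_\bx[\tau>t]/\log t \geq -w/2$.
\end{itemize}
\end{lemma}

\proof
Take $L>0$ large and put $v := \max\{u-L,0\}$ on $\DD$. Since $h(\pm\alpha)<0$, a
point $\by$ with $v(\by)>0$ lies in a fixed narrower wedge, and it is far from the
origin. So $B_{mb}(\by) \subseteq \W(\alpha)$, and
\[ Qv(\by) \geq \Exp_\by[u(\xi_m)]-L \geq v(\by). \]
Where $v=0$ we also have $Qv \geq v$. Hence $Q^tv \geq v$ on $\DD$ for all $t$.

Since $h(0)>0$, Lemma \ref{access}(ii) shows that a point with $v>0$ is accessible
from $\bx$. By (\ref{compare}) we may therefore assume $v(\bx)>0$. Then for all
$t \in \N$,
\begin{equation}
\label{key}
0 < v(\bx) \leq Q^tv(\bx) \leq C\,\Exp_\bx\big[ \|\xi_{mt}\|^w;\ \tau>t \big].
\end{equation}
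Part (i) follows from $\|\xi_{mt}\| \leq \|\bx\|+bmt$.

For (ii), let $q \in \N$. By (A2) and (\ref{drift}), for all $\by \in \SS$,
\[ \Exp_\by\big[\|\xi_1\|^{2q}\big] - \|\by\|^{2q}
\leq 2q\|\by\|^{2q-2}\,\by\cdot\mu(\by) + C(1+\|\by\|^{2q-2})
\leq C(1+\|\by\|^{2q-2}). \]
Summing over time and using induction on $q$ gives
$\Exp_\bx[\|\xi_t\|^{2q}] \leq C_{q,\bx}\,t^q$ for $t \in \N$. For $2q>w$,
H\"older's inequality in (\ref{key}) now yields
\[ v(\bx) \leq C'_{q,\bx}\, t^{w/2}\, \Pr_\bx[\tau>t]^{1-w/(2q)} . \]
Take logarithms, let $t\to\infty$, and then let $q\to\infty$.
\qed

\section{Subcritical case: proof of Theorem \ref{thmsub}}
\label{subcrit}

Take $m=1$, and let $u$ be the function (\ref{main}), so that
$h(\varphi) = \cos w\varphi-\frac12\cos w\alpha$. The function $r^w\cos w\varphi$ is
harmonic and $\Delta r^w = w^2r^{w-2}$. By (\ref{taylor}) and (\ref{sub}),
\[ \L u = \frac{\sigma^2}{2}\Delta u + o(r^{w-2})
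= \Big( -\frac{\sigma^2w^2}{4}\cos w\alpha + o(1) \Big) r^{w-2} . \]

If $0<w<\pi/(2\alpha)$, then $\cos w\alpha>0$ and $h \geq \frac12\cos w\alpha$ on
$[-\alpha,\alpha]$. So Lemma \ref{upper} applies, and
$\Pr_\bx[\tau>t] = O(t^{-w/2})$ for every $\bx \in \DD$.

If $\pi/(2\alpha)<w<\pi/\alpha$, then $\cos w\alpha<0$ and
$h(0)>0>\frac12\cos w\alpha = h(\pm\alpha)$. So Lemma \ref{lower}(ii) applies, and
$\Pr_\bx[\tau>t] \geq t^{-(w/2)-o(1)}$ for $\bx \in \DD$ with $\|\bx\| \geq A$.

Letting $w\to\pi/(2\alpha)$ from each side proves (\ref{logtail}). Parts (i) and
(ii) follow from the same two bounds and the formula
$\Exp_\bx[\tau^s] = \int_0^\infty st^{s-1}\Pr_\bx[\tau>t]\,\mathrm{d}t$, valid for
$s>0$.
\qed

\section{Critical case: proofs of Theorems \ref{thmcrit} and \ref{thmheavy}}
\label{crit}

\subsection{Proof of Theorem \ref{thmcrit}}

Take $m=n_0$. By (A2), (\ref{drift}) and (A1), for large $r$ and all
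$\bz \in \R^2$,
\begin{equation}
\label{ell}
\|\theta^*\| \leq bn_0, \qquad \|\Exp_\bx[\theta^*]\| \leq C/r, \qquad
\Exp_\bx[(\theta^*\cdot\bz)^2] \geq \kappa\|\bz\|^2 .
\end{equation}
In this proof $C$ depends only on the walk and $\alpha$, whereas the $O(\cdot)$
terms may also depend on the function being expanded.

\medskip\noindent
\emph{Existence of moments.} Let $\be_r,\be_\perp$ be the radial and transverse
unit vectors at $\bx$. In this basis the gradient and Hessian of $u=r^wh(\varphi)$
are
\[ r^{w-1}(wh,\ h') \quad\text{and}\quad
r^{w-2}\begin{pmatrix} w(w-1)h & (w-1)h' \\ (w-1)h' & h''+wh \end{pmatrix}. \]
So for $w \in (0,1]$, (\ref{taylor}) and (\ref{ell}) give
\[ r^{2-w}\L u \leq \tfrac12\Exp_\bx[(\theta^*\cdot\be_\perp)^2]\,h''
+ C(w|h|+|h'|) + O(r^{-1}). \]
Take $h(\varphi) = 2\re^{\lambda\pi}-\re^{\lambda\varphi}$ with $\lambda>0$, which is
positive on $[-\pi,\pi]$. Then
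\[ r^{2-w}\L u \leq -\big(\tfrac12\kappa\lambda^2-C\lambda\big)\re^{\lambda\varphi}
+ 2Cw\re^{\lambda\pi} + O(r^{-1}). \]
Choose $\lambda$ so that the bracket is at least $1$, and then $w$ so that
$2Cw\re^{\lambda\pi}<\re^{-\lambda\pi}$. Lemma \ref{upper} gives (i) with $s_1=w/2$.

\medskip\noindent
\emph{Non-existence of moments.} Let $g := x_1-r\cos(\alpha/2)$ and
$\eta := 1-\cos(\alpha/2)>0$. Then $g \leq r$ and $\eta \leq \|\nabla g\| \leq 2$,
and the Hessian of $g$ has norm at most $1/r$. For an odd integer $w \geq 3$ and
$\eps \in (0,\eta)$, take
\[ u := g^w-(\eps r)^w . \]
This has the form (\ref{form}) with $h(0)>0>h(\pm\alpha)$. Where $u>0$ we have
$\eps r<g \leq r$, and there (\ref{taylor}) and (\ref{ell}) give
\begin{align*}
\L(g^w) &\geq \tfrac12 w(w-1)\kappa\eta^2 g^{w-2} - Cwg^{w-1}r^{-1} + O(r^{w-3}),\\
\L\big((\eps r)^w\big) &\leq Cw^2\eps^wr^{w-2} + O(r^{w-3})
\leq Cw^2\eps^2g^{w-2} + O(r^{w-3}).
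\end{align*}
Therefore
\[ \L u \geq wg^{w-2}\big( \tfrac12\kappa\eta^2(w-1)-C-C\eps^2w \big)
+ O(r^{w-3}). \]
Choose $\eps$ with $C\eps^2<\frac12\kappa\eta^2$, and then $w$ so large that the
bracket is positive. Since $g>\eps r$, it follows that $\L u \geq 0$ where $u>0$ and
$r$ is large. Lemma \ref{lower}(ii) gives (ii) with $s_2=w/2$.
\qed

\subsection{Proof of Theorem \ref{thmheavy}}

Take $m=1$, $\beta := \alpha/2$ and $u := r^s(\cos\varphi-\cos\beta)$, so that
$h(0)>0>h(\pm\alpha)$. Then
\[ D_1u = r^{s-1}\big( s\cos\varphi\,(\cos\varphi-\cos\beta)+\sin^2\varphi \big). \]
For $|\varphi| \leq \beta$ the two terms in the bracket are non-negative and do not
vanish together, so their sum is at least some $\eta=\eta(\alpha,s)>0$. Under
(\ref{push}) we have $\mu_2D_2u = o(r^{s-2})$ and, for large $r$,
$\mu_1 \geq c_0/r$. Thus at points where $u>0$, (\ref{taylor}) gives
\[ \L u \geq \big(\eta c_0-C+o(1)\big)r^{s-2}, \]
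where $C=C(\alpha,s,b)$ bounds the second-order term. Take $c_0 := (C+1)/\eta$.
Lemma \ref{lower}(i) then gives $\Pr_\bx[\tau>t] \geq ct^{-s}$ for $t \in \N$ and
$\|\bx\| \geq A$, and hence $\Exp_\bx[\tau^s]=\infty$.
\qed

\end{document}
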